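\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Valence bond states and periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nearest-neighbour valence bond states of every planar bipartite lattice are linearly independent on all sufficiently large tori. This was previously known for particular lattices, by computer calculation. We also prove independence for all bipartite Pfaffian graphs, and a conjecture of Wildeboer and Seidel on polygonal cells.
\end{abstract}

\maketitle

\section*{Introduction}

A valence bond state is a product of singlets, indexed by a pairing of a finite set of spins. Such states go back to the theory of chemical bonding, where Rumer, Teller and Weyl \cite{RTW} showed that the crossing-free pairings give a basis for the space they span. In Anderson's theory of spin liquids \cite{An} the spins sit on a lattice, and the pairings of interest are those which join nearest neighbours. The passage from this theory to the quantum dimer model \cite{RK} requires the corresponding states to be linearly independent, and this has often been taken as an assumption.

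Chayes, Chayes and Kivelson \cite{CCK} proved independence for the square, honeycomb and square-octagon lattices with open boundary conditions. Periodic boundary conditions, which are needed in order to see topological sectors, are harder. Seidel \cite{Se} treated the kagome lattice, and Wildeboer and Seidel \cite{WS} treated about a dozen others, including the three just mentioned. Their method is to find a suitable finite cell for each lattice and to compute the rank of an associated matrix, which for the square lattice has more than half a million rows. As they point out, the method is not guaranteed to work for a given lattice.

In this paper we settle the question for all planar bipartite lattices at once. The graph need not even be periodic: it is enough that its faces be small compared with the torus. The proof treats a linear dependence as a polynomial relation among the edges of the graph, and follows this relation through a sequence of contractions of the kind used in the plane by Kalai, Nevo and Novik \cite{KNN}. Contractions cannot succeed by themselves on a torus, because polynomial relations do exist there. The new step uses the fact that each site carries a single bond to open eight holes in the graph, after which the torus can be cut into discs and contracted. We also give two shorter arguments. One deduces independence for bipartite Pfaffian graphs from a colouring theorem of Millani, Steiner and Wiederrecht \cite{MSW}, and the other proves a conjecture made in \cite{WS}.

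\section{Valence bond states}

Graphs are simple, and they are finite unless they arise by lifting a graph from a torus to the plane. The vertices of a bipartite graph are coloured black and white. A graph is \emph{drawn} in a surface if it is embedded there by piecewise smooth arcs, without crossings.

To each vertex $v$ of a graph $G$ we attach a column vector $u_v$ of two indeterminates, and we write
\[
[v,w]=\det(u_v,u_w).
\]
The state space of a system of spins $\frac12$ on $G$ is the space of polynomials which are linear and homogeneous in each $u_v$. The \emph{valence bond state} of a perfect matching $M$ is
\[
\psi_M=\prod_{vw\in M}[v,w].
\]
The sign is fixed by orienting each edge once and for all, from black to white if $G$ is bipartite. We call $G$ \emph{independent} if the $\psi_M$ are linearly independent over $\C$ as $M$ runs over the perfect matchings of $G$.

\begin{example}
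The identity
\begin{equation}\label{plucker}
[b,v][c,w]-[b,w][c,v]=[b,c][v,w],
\end{equation}
which resolves a crossing of two bonds, shows that $K_4$ is not independent. Neither is $K_{3,3}$, since a $3\times3$ matrix of brackets has determinant zero. Note that $K_4$ is planar, and that $K_{3,3}$ is a quotient of the honeycomb lattice by a group of translations.
\end{example}

\section{Relations and contractions}

It is convenient to allow several bonds at a vertex. In this section $G$ is bipartite.

Let $R(G)$ be the polynomial ring over $\C$ with a variable $x_e$ for each edge $e$, and let $\phi$ be the homomorphism which sends $x_{bw}$ to $[b,w]$. The \emph{degree} of a monomial at a vertex $v$ is the sum of the exponents of the edges at $v$. A polynomial is \emph{homogeneous} if, at each vertex, all its monomials have the same degree. To avoid confusion, the number of neighbours of a vertex will be called its \emph{valency}.

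A \emph{relation} on $G$ is a nonzero homogeneous element of $\ker\phi$. Thus $G$ is independent if and only if it has no relation of degree $1$ at every vertex. A relation on a subgraph of $G$ is a relation on $G$, and a graph with no edges has no relations.

If $X$ is a set of black vertices, $G/X$ denotes the graph obtained by identifying the vertices of $X$ and then identifying parallel edges. The induced map $\pi\colon R(G)\to R(G/X)$ corresponds under $\phi$ to setting all the $u_b$ with $b\in X$ equal. It therefore takes a relation either to a relation or to zero. We write $G_X$ for the subgraph formed by the edges which meet $X$.

\begin{lemma}\label{forest}
Let $F\in R(G)$ be homogeneous, with $\pi(F)=0$.
\begin{enumerate}
\item If $G_X$ is a forest, then $F=0$.
\item If the only cycle in $G_X$ is a $4$-cycle $bvcw$, where $b,c\in X$, then $F$ is divisible by $x_{bv}x_{cw}-x_{bw}x_{cv}$.
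\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $F$ is a linear combination of differences $m-m'$ of monomials with the same degrees and the same image under $\pi$. The exponents of $m/m'$ form an integer weighting of the edges of $G_X$ whose sum at each vertex is zero. By removing leaves, we see that the weighting is zero in case (1). In case (2) it is supported on the $4$-cycle and alternates in sign, so that $m-m'$ is a multiple of $(x_{bv}x_{cw})^k-(x_{bw}x_{cv})^k$ for some $k\geq0$.
\end{proof}

The next two results are polynomial forms of the deletion and contraction lemmas of \cite{KNN}.

\begin{lemma}\label{delete}
If $G$ has a relation and $w$ has valency at most $2$, then $G-w$ has a relation.
\end{lemma}

\begin{proof}
Over the field generated by the coordinates of the other vectors, the brackets at $w$ are linearly independent linear forms in $u_w$, and so they are algebraically independent. If we expand the relation in the variables at $w$, every coefficient therefore lies in $\ker\phi$.
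\end{proof}

\begin{lemma}\label{merge}
Let $b$ and $c$ be distinct black vertices with at most two common neighbours. If $G$ has a relation, then so does $G/\{b,c\}$.
\end{lemma}

\begin{proof}
Choose a relation $F$ of least total degree. If $\pi(F)=0$, Lemma \ref{forest} shows that $b$ and $c$ have two common neighbours $v,w$, and that $F=(x_{bv}x_{cw}-x_{bw}x_{cv})F'$. By \eqref{plucker}, the first factor is not in $\ker\phi$. Hence $F'$ is a relation of smaller degree, which is impossible.
\end{proof}

\section{Review of results in the plane}

The following result is proved in \cite[\S4]{KNN}, in the form that planar bipartite graphs are $(2,2)$-stress free. The two forms are equivalent by the Jacobian criterion. We shall also recover it from Lemma \ref{disc}, whose proof uses only \S2.

\begin{theorem}[Kalai, Nevo, Novik]\label{planar}
The brackets of the edges of a planar bipartite graph are algebraically independent.
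\end{theorem}

In particular, every planar bipartite graph is independent, which deals with open boundary conditions. There is no such theorem on the torus. The group $GL_2(\C)$ preserves the brackets of a bipartite graph if $g$ acts as $g$ on black vectors and as $(\det g)^{-1}g$ on white ones. A quadrangulation of the torus with $n$ vertices thus has at most $2n-4$ algebraically independent brackets, whereas it has $2n$ edges.

We need a local consequence of Theorem \ref{planar}, which is similar to the gluing lemma of \cite{KNN}.

\begin{lemma}\label{square}
Let $G$ be a bipartite graph drawn in a surface, and let $Z$ be a $4$-cycle of $G$ which bounds a disc. Let $E_0$ be the set of edges in the disc which are not on $Z$. If a relation on $G$ is expanded in the variables $x_e$ with $e\in E_0$, then every coefficient lies in $\ker\phi$.
\end{lemma}

\begin{proof}
The cycle $Z$ has no chords, so $E_0$ is precisely the set of edges with an end strictly inside $Z$. By Theorem \ref{planar}, the values taken by the brackets of the edges in the closed disc include a nonempty Zariski open subset of $\C^4\times\C^{E_0}$. Hence, when the $2\times2$ matrix $B$ of brackets on $Z$ is fixed and generic, the brackets of $E_0$ take a dense set of values.

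The above action of $GL_2(\C)$ is transitive on the quadruples of vectors on $Z$ with a given invertible matrix $B$. It follows that we may fix generic vectors at all the vertices which are not strictly inside $Z$, and still obtain a dense set of values on $E_0$ by varying the others. The images of the coefficients under $\phi$ depend only on the fixed vectors, so they vanish.
\end{proof}

A graph is \emph{Pfaffian} if its edges can be oriented so that all perfect matchings contribute with the same sign to the Pfaffian of the skew adjacency matrix. Every planar graph is Pfaffian. We shall use the main theorem of \cite{MSW}, in the form given there for matchings.

\begin{theorem}[Millani, Steiner, Wiederrecht]\label{colour}
Every perfect matching $M$ of a bipartite Pfaffian graph is a disjoint union $M_0\cup M_1$, where each $M_i$ is the only perfect matching of the subgraph induced on the vertices that it covers.
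\end{theorem}

\section{The main results}

Let $\Lambda$ be a lattice of translations of the Euclidean plane, and let $T=\R^2/\Lambda$. We say that a graph drawn in $T$ is \emph{fine} if each of its faces is an open disc whose lifts to $\R^2$ have diameter at most $1$.

\begin{theorem}\label{main}
Suppose that every nonzero vector of $\Lambda$ has length at least $3000$. Then every fine bipartite graph in $\R^2/\Lambda$ is independent, and so is each of its subgraphs.
\end{theorem}

Any doubly periodic bipartite graph in the plane whose faces are bounded discs can be rescaled so that the faces have diameter at most $1$. The theorem then applies to its quotient by any lattice of periods with no short nonzero vector. The assertion about subgraphs allows arbitrary vacancies and missing links. The example in \S1 shows that we can omit neither the hypothesis that the graph is bipartite nor the hypothesis that the torus is large, although we have made no attempt to reduce the constant.

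For Pfaffian graphs there is a sharper conclusion. A \emph{spin configuration} is a choice of one of the standard basis vectors $\varepsilon_1,\varepsilon_2$ of $\C^2$ as the value of each $u_v$.

\begin{theorem}\label{pfaffian}
Every bipartite Pfaffian graph is independent. Moreover, for each perfect matching $M$ there is a spin configuration at which $\psi_M$ takes the value $\pm1$ and all the other valence bond states vanish.
\end{theorem}

The last result does not require the graph to be bipartite. The \emph{polygonal cell} of order $n\geq3$ has inner vertices $i$ and boundary vertices $i'$, for $i\in\Z/n\Z$. Its edges join $i$ to $i+1$ and $i$ to $i'$. If $D$ is a matching which covers all the inner vertices, let $\mathcal H(D)$ be the space of polynomials $f\prod_{vw\in D}[v,w]$, where $f$ is any state of the spins not covered by $D$.

\begin{theorem}\label{polygon}
For every $n\geq3$, the sum of the spaces $\mathcal H(D)$ is direct.
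\end{theorem}

This was conjectured by Wildeboer and Seidel \cite[\S II\,C]{WS}, who verified it for $n\leq7$.

\section{Combinatorics of graphs on the torus}

The proof of Theorem \ref{main} rests on two facts. The black vertices in a suitable disc can all be identified without losing a relation, and the torus can be cut into such discs once a few black vertices have been removed.

\begin{lemma}\label{disc}
Let $G$ be a bipartite graph drawn in a surface. Let $\Delta$ be an embedded closed disc whose boundary meets $G$ only in white vertices, and let $X$ be the set of black vertices in $\Delta$. If $G$ has a relation, then so does $G/X$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices in $\Delta$, and we may assume that $|X|\geq2$. By Lemma \ref{delete}, we may also assume that the white vertices in the interior of $\Delta$ have valency at least $3$.

Call two vertices of $X$ \emph{linked} if they can be joined by an arc in the interior of $\Delta$ which otherwise misses $G$. It is enough to find a linked pair with at most two common neighbours. We can then identify the pair by shrinking the arc, discard repeated edges, and apply Lemma \ref{merge} and the inductive hypothesis.

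Linked pairs exist. To see this, join two vertices of $X$ by an arc in general position in the interior of $\Delta$. Label each end of the arc by itself, and each crossing with an edge by the black end of that edge. Two consecutive labels differ, and by following the edges concerned we see that these two vertices are linked. This finishes the proof unless some two vertices of $X$ have three common neighbours.

In that case, $\Delta$ contains a copy of $K_{2,3}$ with two black vertices. One of its three $4$-cycles encloses the remaining white vertex. Choose the copy so that this cycle has as few vertices of $G$ strictly inside it as possible. Let $b,c$ be its black vertices, and let $w$ be the enclosed white vertex. Since $w$ has valency at least $3$, some edge at $w$ enters one of the two smaller $4$-cycles, say $Z$. Let $wd$ be the edge inside $Z$ which is next to $wb$ in the cyclic order at $w$. Then $b$ and $d$ are linked. If they had three common neighbours, the resulting copy of $K_{2,3}$ would lie in the closed disc bounded by $Z$, and would enclose fewer vertices. So $b,d$ is the required pair.
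\end{proof}

The graph $G/X$ can be drawn by replacing the contents of $\Delta$ by a star. If all of $G$ lies in $\Delta$, then $G/X$ has no relation by Lemma \ref{delete}, and we recover Theorem \ref{planar}.

For the rest of this section, $\Lambda$ is as in Theorem \ref{main}, and $Q$ is a fine bipartite graph in $T$ all of whose faces are bounded by $4$-cycles. Let $\widetilde Q$ be its lift to the plane. A vertex of $\widetilde Q$ is \emph{exposed} if it is not strictly inside any cycle of length at most $6$.

If $D$ is a finite set of faces of $\widetilde Q$, let $\partial D$ be the set of edges with exactly one side in $D$. This is a union of edge-disjoint cycles, so $|\partial D|$ is even, and it is at least $4$ if $D$ is nonempty. If it is $4$ or $6$, then $\partial D$ is a single cycle and $D$ is its inside. We have the usual inequality for cuts,
\begin{equation}\label{submod}
|\partial(D\cup D')|+|\partial(D\cap D')|\leq|\partial D|+|\partial D'|.
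\end{equation}

\begin{lemma}\label{exposed}
Every point $p$ of the plane is within distance $3$ of an exposed vertex.
\end{lemma}

\begin{proof}
Fix a face whose closure contains $p$. There are finitely many sets $D$ which contain this face and satisfy $|\partial D|\leq6$, since they all lie within a bounded distance of $p$. Choose a maximal one. Adding an adjacent face increases $|\partial D|$ by at most $2$, so $|\partial D|=6$. Every vertex of $\partial D$ is within distance $3$ of $p$.

Suppose that none of these six vertices is exposed. For each such vertex $a$, choose a set $D_a$ with $|\partial D_a|\leq6$ which contains all the faces at $a$. Maximality gives $|\partial(D\cup D_a)|\geq8$, so by \eqref{submod} the set $E_a=D\cap D_a$ has $|\partial E_a|\leq4$. The sets $E_a$ belonging to consecutive vertices share a face. Repeated use of \eqref{submod} now shows that the union $E$ of all six has $|\partial E|\leq4$. But $E$ is a subset of $D$ which contains every face of $D$ along $\partial D$, so $\partial D\subseteq\partial E$. This is a contradiction.
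\end{proof}

Let $W$ be the plane graph obtained by drawing, in each face of $\widetilde Q$, a diagonal between the two white corners. We do this invariantly under $\Lambda$. The graph $W$ meets $\widetilde Q$ only in white vertices.

\begin{lemma}\label{fan}
Let $a$ be an exposed black vertex, and let $v$ be one of its neighbours. For any bounded region of the plane, there are three disjoint paths in $W-v$ which start at neighbours of $a$ and end outside the region.
\end{lemma}

\begin{proof}
If not, Menger's theorem gives a set $S$ of at most three white vertices, including $v$, which meets every path in $W$ from a neighbour of $a$ to the outside of the region. Let $K$ be the set of vertices which can be reached in $W-S$ from neighbours of $a$ not in $S$. Then $K$ is finite. Let $D$ consist of the faces incident with $a$ or with a vertex of $K$.

Both white corners of any face in $D$ belong to $K\cup S$, and no edge of $\partial D$ meets $K$ or $a$. Thus every edge of $\partial D$ has its white end in $S$, and every cycle in $\partial D$ has length at most $6$. A generic curve from $a$ to infinity crosses $\partial D$ an odd number of times, so $a$ is strictly inside one of these cycles. This is impossible, because $a$ is exposed.
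\end{proof}

We now join these paths together. The rerouting through concentric rings in the next proof is a standard device in the theory of graph minors; compare \cite{RS}.

\begin{lemma}\label{network}
After interchanging the colours if necessary, there is a set $A$ of eight black vertices of $Q$, at distance at least $90$ from one another, with the following property. For any choice of a neighbour $v_a$ of each $a\in A$, there is a graph $N$ in $T$ such that:
\begin{enumerate}
\item $N$ is made of white diagonals of faces and of edges of $Q$ incident with $A$, and it contains none of the $v_a$;
\item $N$ divides $T$ into four embedded closed discs;
\item each white vertex of $Q$ lies in at most two of these discs.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the plane, making all choices invariantly under $\Lambda$.

Take a basis $\lambda_1,\lambda_2$ of $\Lambda$ whose angle is between $60^\circ$ and $120^\circ$. Consider the grid of lines parallel to these vectors through the points $i\lambda_1/19+j\lambda_2/3$, where $i,j\in\Z$. Distinct parallel lines are more than $100$ apart. For each grid point $p$, use Lemma \ref{exposed} to choose an exposed vertex $a(p)$ within distance $3$ of $p$.

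Modulo $\Lambda$, the grid has three rows and nineteen columns. In each column, two of the three chosen vertices have the same colour. There are six possibilities for the pair of rows and the colour, so one of them occurs in four columns. Call this colour black, and retain only these two rows and four columns. The eight corresponding vertices form the set $A$.

The two rows divide $T$ into two annuli. Keep the segments of the first and third columns in one annulus, and those of the second and fourth in the other. Together with the rows, they lift to a brick wall $\Phi$, which as a graph is the hexagonal lattice. There are four orbits of bricks, and no brick meets a nontrivial translate of itself. Edges of $\Phi$ have length at least $100$, disjoint edges are at least $100$ apart, and adjacent edges make an angle of at least $60^\circ$.

For a compact connected set $K$ in the plane, let $W(K)$ consist of the white diagonals of the closed faces which meet $K$. This is a connected subgraph of $W$, because faces which share an edge share a white corner. It lies within distance $1$ of $K$, and every path in $W$ which meets $K$ has a vertex in $W(K)$.

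Let $e=pp'$ be an edge of $\Phi$. Remove a segment of length $10$ from each end, and cut what remains at its midpoint into halves $K$ and $K'$, with $K$ nearer to $p$. The graphs $W(K)$ and $W(K')$ intersect. Follow a path in $W(K)$, from a vertex within distance $11$ of $p$, until it first reaches $W(K')$, at a vertex $t_e$. Then follow a path in $W(K')$ from $t_e$ to a vertex within distance $11$ of $p'$. This gives two paths $L_{p,e}$ and $L_{p',e}$ which meet only in $t_e$. The paths belonging to different edges $e$ are disjoint.

Now fix a vertex $p$ of $\Phi$, and put $a=a(p)$. Let $U_p$ be the union of the following three families of subgraphs of $W$:
\begin{itemize}
\item three disjoint paths as in Lemma \ref{fan}, avoiding $v_a$, each stopped at its first vertex at distance at least $30$ from $p$;
\item the three graphs $W(C)$, where $C$ is a circle of radius $15$, $20$ or $25$ about $p$;
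\item the three paths $L_{p,e}$.
\end{itemize}
The members of each family are connected and disjoint, and each $W(C)$ meets all six paths. Any set of two vertices misses some member of each family. The union of these three members is connected, and it contains a neighbour of $a$ and one of the $t_e$. By Menger's theorem, $U_p$ contains three disjoint paths from neighbours of $a$ to the three vertices $t_e$. Extend these paths to $a$ by edges of $\widetilde Q$.

Let $\widetilde N$ be the union of the extended paths over all $p$. The first two families lie within distance $31$ of $p$, so different graphs $U_p$ meet only in the vertices $t_e$. The last two families stay at distance at least $9$ from every vertex of $\Phi$, whereas $v_a$ is within distance $4$ of $p$. Hence $\widetilde N$ is a subdivision of the hexagonal lattice, with branch vertices $a(p)$, and its image $N$ in $T$ satisfies (1).

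The complement in $\widetilde N$ of any one hexagon is connected and unbounded, so each hexagon bounds a face of $\widetilde N$. These faces account for both sides of every edge, so their closures cover the plane. Each closed face is disjoint from its nontrivial translates, since this is true of the bricks, and (2) follows. Finally, no white vertex is a branch vertex, which gives (3).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a fine bipartite graph in $T$. Inside each face of $G$, with boundary walk $s_1s_2\cdots s_{2m}$, draw a new cycle $t_1t_2\cdots t_{2m}$. Join each $t_i$ to $s_i$, and join $t_1,t_3,\ldots,t_{2m-1}$ to a new central vertex. The result is a fine bipartite graph $Q$, containing $G$, whose faces are bounded by $4$-cycles. It suffices to show that $Q$ has no relation of degree at most $1$ at every vertex.

Suppose that it has one. Choose such a relation $F$ involving as few variables as possible, and let $H$ be the subgraph formed by the corresponding edges. Every $4$-cycle of $Q$ is short enough to bound a disc. By Lemma \ref{square} and the choice of $F$, no edge of $H$ passes through the interior of such a disc. In particular, every $4$-cycle of $H$ bounds a face of $H$.

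Take $A$ as in Lemma \ref{network}, and let $A_1$ be the set of vertices of $A$ at which $F$ has degree $1$. Fix a monomial which occurs in $F$. For $a\in A_1$, let $av_a$ be the edge at $a$ in this monomial, and let $X_a$ be the set of neighbours of $v_a$ in $H$ other than $a$. The remaining vertices $a\in A$ do not belong to $H$, and for these we let $v_a$ be any neighbour in $Q$. Let $N$ be the graph provided by Lemma \ref{network} for these choices.

We claim that, for $a\in A_1$, the edges of $H-v_a$ which meet $X_a$ form a forest. Suppose that they contain a cycle $b_1w_1b_2w_2\cdots b_kw_k$, with $b_i\in X_a$. The $4$-cycles $v_ab_iw_ib_{i+1}$, with indices modulo $k$, bound $k$ distinct faces of $H$. Each edge $v_ab_i$ has one of these faces on each side. Going round $v_a$, we conclude that the $v_ab_i$ are the only edges of $H$ at $v_a$. This is false, since $v_aa$ is another, and the claim follows. The forests belonging to different vertices $a$ are disjoint, because these vertices are far apart.

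Let $F'$ be the coefficient of $\prod_{a\in A_1}x_{av_a}$ in $F$. It is nonzero and homogeneous. Since the degrees of $F$ are at most $1$, it involves no edge at any vertex of $A$, and no edge at $v_a$ for $a\in A_1$. Delete all these vertices from $H$, and identify each nonempty set $X_a$ to a single vertex. Call the resulting graph $H'$, and let $F''$ be the image of $F'$ in $R(H')$. By the claim and Lemma \ref{forest}(1), we have $F''\neq0$.

In the identity $\phi(F)=0$, set $u_b=u_{v_a}$ for every $a\in A_1$ and $b\in X_a$. This kills each monomial in which some such $v_a$ is joined to a vertex other than $a$. What remains is
\[
\Bigl(\prod_{a\in A_1}[a,v_a]\Bigr)\phi(F'')=0,
\]
where $u_{v_a}$ serves as the vector of the vertex formed from $X_a$. Hence $F''$ is a relation on $H'$.

We may draw $H'$ in $T$ by deleting $A$ and shrinking, for each $a\in A_1$, the star of edges from $v_a$ to $X_a$. These stars are disjoint from $N$ by Lemma \ref{network}(1), so $N$ meets $H'$ only in white vertices. Now apply Lemma \ref{disc} to each of the four discs in turn. We obtain a graph which has a relation, and which has at most one black vertex in each disc. By Lemma \ref{network}(3), all its white vertices have valency at most $2$. Removing them by Lemma \ref{delete} leaves a relation on a graph with no edges, which is absurd.
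\end{proof}

\begin{proof}[Proof of Theorem \ref{pfaffian}]
Write $M=M_0\cup M_1$ as in Theorem \ref{colour}, and let $V_i$ be the set of vertices covered by $M_i$. Assign $\varepsilon_1$ to the black vertices of $V_0$ and the white vertices of $V_1$, and assign $\varepsilon_2$ to all other vertices. The bracket of an edge is then $\pm1$ if its ends lie in the same set $V_i$, and $0$ otherwise. So $\psi_{M'}$ is nonzero at this configuration only if $M'$ is the union of perfect matchings of $V_0$ and $V_1$. This forces $M'=M$, in which case the value is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygon}]
A state is determined by its restriction to $u_i=(z_i,1)^{\mathsf T}$ and $u_{i'}=(c_i,1)^{\mathsf T}$. Put $r_i=(z_i-c_i)^{-1}$ and $\gamma_i=c_i-c_{i+1}$, and let
\[
y_i=\frac{z_i-z_{i+1}}{(z_i-c_i)(z_{i+1}-c_{i+1})}
=\gamma_ir_ir_{i+1}+r_{i+1}-r_i.
\]
After division by $\prod_i(z_i-c_i)$, an element of $\mathcal H(D)$ becomes a polynomial in $c_1,\ldots,c_n$ times the product of those $y_i$ for which $\{i,i+1\}\in D$. Different matchings $D$ give different products. It is therefore enough to show that the $y_i$ are algebraically independent over $\C(c_1,\ldots,c_n)$.

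Their Jacobian determinant with respect to the $r_i$ is
\[
\prod_i(\gamma_ir_{i+1}-1)+(-1)^{n-1}\prod_i(\gamma_ir_i+1).
\]
The coefficient of the monomial $r_i$ in this polynomial is $(-1)^{n-1}(c_{i-1}-c_{i+1})$, which is nonzero because $n\geq3$.
\end{proof}

\section{Applications}

Let $G$ be a graph as in Theorem \ref{main} or Theorem \ref{pfaffian}. The matrix of inner products $\langle\psi_M,\psi_{M'}\rangle$ is then positive definite. Its inverse square root exists, and turns the valence bond states into an orthonormal family indexed by dimer coverings, as required in \cite{RK}. Furthermore, no nontrivial superposition of the $\psi_M$ vanishes. On a torus, it follows that resonating valence bond states supported in different winding sectors are linearly independent, whatever their amplitudes. The $\psi_M$ are ground states of Klein's Hamiltonian \cite{Kl}, so the ground state degeneracy of that model is at least the number of perfect matchings of $G$.

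The results can also be read in the Temperley--Lieb algebra with loop value $2$, which is the image of $\C S_n$ in $\operatorname{End}((\C^2)^{\otimes n})$. Suppose that $G$ has $n$ vertices of each colour. The determinant identifies $\C^2$ with its dual, and under this identification $\psi_M$ is, up to sign, the operator of the permutation defined by $M$. The permutations supported on $G$ therefore remain linearly independent in the Temperley--Lieb algebra.

By the argument of \cite[\S II\,A]{WS}, Theorem \ref{polygon} gives independence for any graph, bipartite or not, whose edges are covered by polygonal cells. Here a cell must contain all the neighbours of its inner vertices.

Some restriction on the dimension is necessary in Theorem \ref{main}. Schrijver \cite{Sc} showed that a $k$-regular bipartite graph on $2n$ vertices has at least $((k-1)^{k-1}/k^{k-2})^n$ perfect matchings. For $k\geq12$ this exceeds $4^n$, the dimension of the whole state space. Thus the hypercubic lattice with even periods of length at least $4$ is not independent in dimension six or more. Our methods do not decide the case of the cubic lattice, nor that of the triangular lattice on a torus.

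\begin{thebibliography}{99}

\bibitem{An} P.~W. Anderson, \emph{Resonating valence bonds: a new kind of insulator?}, Mater. Res. Bull. \textbf{8} (1973), 153--160.

\bibitem{CCK} J.~T. Chayes, L. Chayes and S.~A. Kivelson, \emph{Valence bond ground states in a frustrated two-dimensional spin-$1/2$ Heisenberg antiferromagnet}, Comm. Math. Phys. \textbf{123} (1989), 53--83.

\bibitem{KNN} G. Kalai, E. Nevo and I. Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545; arXiv:1312.0209.

\bibitem{Kl} D.~J. Klein, \emph{Exact ground states for a class of antiferromagnetic Heisenberg models with short-range interactions}, J. Phys. A \textbf{15} (1982), 661--671.

\bibitem{MSW} M.~G. Millani, R. Steiner and S. Wiederrecht, \emph{Colouring non-even digraphs}, arXiv:1903.02872.

\bibitem{RS} N. Robertson and P.~D. Seymour, \emph{Graph minors VII. Disjoint paths on a surface}, J. Combin. Theory Ser. B \textbf{45} (1988), 212--254.

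\bibitem{RK} D.~S. Rokhsar and S.~A. Kivelson, \emph{Superconductivity and the quantum hard-core dimer gas}, Phys. Rev. Lett. \textbf{61} (1988), 2376--2379.

\bibitem{RTW} G. Rumer, E. Teller and H. Weyl, \emph{Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1932), 499--504.

\bibitem{Sc} A. Schrijver, \emph{Counting $1$-factors in regular bipartite graphs}, J. Combin. Theory Ser. B \textbf{72} (1998), 122--135.

\bibitem{Se} A. Seidel, \emph{Linear independence of nearest neighbor valence bond states on the kagome lattice and construction of $SU(2)$-invariant spin-$1/2$ Hamiltonian with a Sutherland--Rokhsar--Kivelson quantum liquid ground state}, Phys. Rev. B \textbf{80} (2009), 165131.

\bibitem{WS} J. Wildeboer and A. Seidel, \emph{Linear independence of nearest-neighbor valence bond states in several two-dimensional lattices}, Phys. Rev. B \textbf{83} (2011), 184430; arXiv:1101.1621.

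\end{thebibliography}

\end{document}
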